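\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Brill--Noether extremal curves on abelian surfaces}
\author{Claude}
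\date{Autonomous unpublished manuscript}

\begin{abstract}
Bor\'owka and Ortega showed that the smooth hyperelliptic curve on a general $(1,4)$ polarised abelian surface is an \'etale Klein covering of a genus 2 curve. The hyperelliptic pencil satisfies $h^0h^1=2g-2$. We classify, in every genus $g$, the smooth curves in the linear system of a general $(1,g-1)$ polarised surface that carry a line bundle with $h^0h^1\geq 2g-2$. They form three infinite series: \'etale $\ZZ_N^2$-coverings of genus 2 curves, \'etale $\ZZ_N^2$-coverings of hyperelliptic genus 4 curves with $N$ odd, and pullbacks of hyperelliptic theta divisors. We also show that some smooth curve in the linear system has a $g^r_{g-1}$ if and only if $(r+1)^2\leq 2g-1$, and a $g^r_{g-2}$ if and only if $(r+2)^2\leq 2g+1$.
\end{abstract}

\maketitle

\section{Introduction}

Smooth hyperelliptic curves on complex abelian surfaces are rare. Bor\'owka and Ortega proved that their genus is at most 5. They showed that a general $(1,4)$ polarised surface contains exactly one such curve of genus 5 up to translation, and that these curves are the non-isotropic \'etale Klein coverings of genus 2 curves \cite[Theorems 2.8, 3.7, 4.12]{BO}. The curves of genus 4 are the $(1,3)$-theta divisors of \cite{BS}. Singular hyperelliptic curves are counted in \cite{BOPY} under a transversality assumption, and several of them are constructed in \cite{BGS}.

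We keep the curves smooth and replace the hyperelliptic pencil by a linear series of any dimension. We say that a polarisation $L$ on an abelian surface $A$ is \emph{irreducible} if its class is not a sum of two non-zero effective classes, that is, if all curves in the class are integral. Such a polarisation has type $(1,g-1)$, where $g$ is the genus of these curves. The condition holds on a general surface of this type, and in particular whenever $\NS(A)=\ZZ L$.

Since $\dim|L|=g-2$, the pairs $(C,F)$, where $C\in|L|$ and $F$ is a line bundle on $C$ with given cohomology, are expected to depend on $2g-2-h^0(F)h^1(F)$ parameters. We call $F$ \emph{extremal} if
$$h^0(F)\,h^1(F)\geq 2g-2.$$
The hyperelliptic pencil is extremal, and the results of \cite{BO} describe the case $h^0(F)=2$.

The closest earlier work on special linear series in $|L|$ is \cite{KLM} and \cite{BaLi}. Knutsen, Lelli-Chiesa and Mongardi proved that the Brill--Noether number of a $g^r_n$ is at least $-r(r+2)$, and constructed smooth curves with such series when $n\geq r(r+1)$. Bayer and Li determined, for degrees different from $g-1$, when some possibly singular curve in $|L|$ carries a torsion-free sheaf with a given number of sections. In those degrees their results give the inequality $h^0h^1\leq 2g-2$, the numerical cases of equality and the finiteness of the set of extremal pairs. This leaves the degree $g-1$, the description of the extremal curves, and the question of which of them are smooth. Our main result settles these three points.
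\vspace{0.2cm}

\textbf{Theorem \ref{thm:main}.} \textit{Let $L$ be an irreducible polarisation on $A$, let $C\in|L|$ be a smooth curve of genus $g$ and let $F$ be an extremal line bundle on $C$ with $a=h^0(F)\leq b=h^1(F)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $g=N^2+1$, $(a,b)=(N,2N)$, and $C$ is an \'etale $\ZZ_N^2$-covering of a genus 2 curve.
\item[(b)] $g=3N^2+1$ with $N$ odd, $(a,b)=(2N,3N)$, and $C$ is an \'etale $\ZZ_N^2$-covering of a smooth hyperelliptic genus 4 curve on a $(1,3)$ polarised surface.
\item[(c)] $g=\lfloor a^2/2\rfloor+1$, $a=b$, and $C$ is the pullback of a theta divisor of a possibly singular hyperelliptic curve of arithmetic genus $\lfloor a/2\rfloor+1$.
\end{itemize}
Each case occurs for every irreducible polarisation of the given genus. In cases (a) and (b) the curve is unique up to translation, and $|L|$ contains exactly $N^2$, respectively $9N^2$, such curves.}
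\vspace{0.2cm}

Case (c) is made precise in Proposition \ref{prop:theta}. The hyperelliptic curves of genus 5, 4 and 3 are the members of the three series with $a=2$. The first series has an intrinsic description, which for $N=2$ is the characterisation by Klein coverings.
\vspace{0.2cm}

\textbf{Theorem \ref{thm:cover}.} \textit{Let $C$ be a smooth curve of genus $N^2+1$ with a $g^{N-1}_{N^2-N}$. If $C$ lies on an abelian surface and its class is irreducible, then $C$ is the \'etale covering of a genus 2 curve $Y$ defined by a subgroup $\ZZ_N^2\subset JY[N]$ on which the Weil pairing is non-degenerate. Conversely, every such covering has a $g^{N-1}_{N^2-N}$ and embeds in a $(1,N^2)$ polarised abelian surface.}
\vspace{0.2cm}

One might hope that the criterion of \cite{BaLi} also decides when there is a smooth curve with a given linear series. Theorem \ref{thm:main} shows that it does not. In the two highest degrees we find the exact criterion, for all $r$ and $g$.
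\vspace{0.2cm}

\textbf{Theorems \ref{thm:g-1} and \ref{thm:g-2}.} \textit{Let $L$ be an irreducible polarisation of type $(1,g-1)$ and let $r\geq 0$. Then $|L|$ contains a smooth curve with a $g^r_{g-1}$ if and only if $(r+1)^2\leq 2g-1$. It contains a smooth curve with a $g^r_{g-2}$ if and only if $(r+2)^2\leq 2g+1$.}
\vspace{0.2cm}

We do not decide the existence of smooth curves with non-extremal series of degree at most $g-3$. Some assumption on $L$ is necessary: for a smooth $C\in|2M|$ we have $g-1=4\chi(M)$, while $M|_C$ has $h^0=h^1=\chi(M)$.

The proofs pass to the dual surface by the Fourier--Mukai transform and then use the action of $(-1)$. The correspondence in Proposition \ref{prop:FM} is a version of results of Yoshioka \cite{Y}. We prove it under the irreducibility assumption, in the manner of Lazarsfeld \cite{La}. Even and odd sections were used to produce curves with a point of high multiplicity by Bauer and Szemberg \cite{Ba}. They are combined with the Fourier--Mukai transform in \cite{HMM}, also in order to construct singular curves.

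The paper is organised as follows. Section 2 sets up the transform and the facts on symmetric sheaves. In Section 3 we construct coverings of hyperelliptic curves from semi-homogeneous bundles and decide when they are smooth. Section 4 treats the degree $g-1$, Section 5 contains the classification, and Section 6 treats the degree $g-2$.

\section{Preliminaries}

Throughout, $L$ is an irreducible polarisation of type $(1,d)$ on $A$, and $g=d+1$. The kernel $K(L)$ of the polarising isogeny is isomorphic to $\ZZ_d^2$. Recall that a class on an abelian surface is effective if and only if it has non-negative intersection with every ample class. For generalities we refer to \cite{BL}.

Let $B$ be the dual surface and $P$ the Poincar\'e bundle. The Fourier--Mukai transforms $\Phi\colon D^b(A)\ra D^b(B)$ and $\Psi\colon D^b(B)\ra D^b(A)$ with kernels $P$ and $P^{-1}$ are equivalences, and $\Psi\Phi\simeq[-2]$, see \cite{Mu2}. On Chern characters $\Phi$ sends $(r,l,\chi)$ to $(\chi,-\hat l,r)$, where $l\mapsto\hat l$ is an isometry $\NS(A)\ra\NS(B)$ that identifies the effective cones. Hence $H=\widehat L$ is an irreducible polarisation of type $(1,d)$ on $B$. We use the same letter for a fixed symmetric line bundle in this class.

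For a sheaf $G$ on $B$ and $x\in A$ we write $G_x=G\otimes P_x^{-1}$. The ideal of a point $p$ is $\fm_p$, its structure sheaf is $\CC_p$, and $\fm=\fm_0$.

\subsection{The Fourier--Mukai correspondence}

\begin{defn}
A coherent sheaf $G$ on $B$ is \emph{good} if $c_1(G)=H$, it has no non-zero subsheaf of finite length, and $c_1(Q)$ is non-zero and effective for every quotient $Q$ of $G$ that is not of finite length. Good sheaves on $A$ are defined in the same way, using $L$.
\end{defn}

It is enough to check the last condition for torsion-free $Q$. Good sheaves of rank 0 are the torsion-free sheaves of rank one on curves of class $H$. If $G\subset G'$ has finite colength and $G'$ has no non-zero subsheaf of finite length, then $G$ is good if and only if $G'$ is.

\begin{lem}\label{lem:good}
Let $G$ be a good sheaf with $\ch(G)=(r,H,\chi)$.
\begin{itemize}
\item[(a)] $H^2(G_x)=0$ for all $x$, and $G$ is torsion-free if $r>0$.
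\item[(b)] A non-zero map from $G$ to a good sheaf of rank $r$ is injective with cokernel of finite length. Consequently $G$ is simple, $\dim\Ext^1(G,G)=2+2(d-r\chi)$ and $r\chi\leq d$.
\item[(c)] If $0\ra P_x\ra\widetilde G\ra G\ra0$ does not split, then $\widetilde G$ is good.
\item[(d)] If $\chi>0$, then $H^1(G_x)=0$ for all but finitely many $x$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $\Hom(G,P_x)=0$, because a subsheaf of $P_x$ cannot have non-zero effective $c_1$. Serre duality gives the first claim. If $r>0$ and the torsion subsheaf $T$ were non-zero, then $H=c_1(T)+c_1(G/T)$ would be reducible.

(b) The image has non-zero effective $c_1$. Since $H$ is irreducible, the cokernel has finite length. The kernel then has rank 0 and $c_1=0$, so it vanishes. Thus $G$ is simple, and Riemann--Roch gives the dimension of $\Ext^1(G,G)$. For $r>0$ this space contains $H^1(\cO_B)$ as a direct summand, which gives the inequality.

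(c) Let $Q\neq0$ be a torsion-free quotient of $\widetilde G$. If $P_x\ra Q$ is zero, then $Q$ is a quotient of $G$. Otherwise $Q/P_x$ is a quotient of $G$ with the same $c_1$ as $Q$. It is not of finite length, since in that case $Q=P_x$ and the sequence would split.

(d) Suppose that $\Ext^1(G,P_{x_i})=H^1(G_{x_i})^*$ is non-zero for $n$ distinct points $x_i$. As $\Hom(P_{x_i},P_{x_j})=0$ for $i\neq j$, we can apply (c) $n$ times. We obtain a good sheaf with Chern character $(r+n,H,\chi)$, so $(r+n)\chi\leq d$.
\end{proof}

\begin{prop}\label{prop:FM}\
\begin{itemize}
\item[(a)] Let $G$ be a good sheaf on $B$ with $\chi(G)=0$ that is not locally free. Then $\Psi G$ is represented by an injective map of vector bundles of equal rank. Its determinant defines a curve $C_G$ of class $L$. Its cokernel $F=\Psi G[1]$ is torsion-free of rank one on $C_G$, and $\chi(F)=-\rk G$.
\item[(b)] Let $F$ be a torsion-free sheaf of rank one on a curve of class $L$, with $\chi(F)=-c\leq0$. Then $G=\Phi F[1]$ is a good sheaf with $\ch(G)=(c,H,0)$.
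\end{itemize}
\end{prop}
\begin{proof}
(a) By Lemma \ref{lem:good}(a), $\Psi G$ is represented by a map of vector bundles of equal rank, placed in degrees 0 and 1. We have to show that its cokernel $\Psi^1G$ has rank 0. Since $G$ is not locally free, there is a non-split extension $0\ra G\ra G'\ra\CC_p\ra0$ for some $p$. The sheaf $G'$ is good with $\chi(G')=1$, so $\Psi^1G'$ has finite length. Consider the exact sequence
$$\Psi\CC_p\ra\Psi^1G\ra\Psi^1G'\ra0,$$
in which $\Psi\CC_p$ is a line bundle. If $\Psi^1G$ had positive rank, its double dual would be $\Psi\CC_p$. This would give a non-zero map $\Psi G[1]\ra\Psi\CC_p$, whereas $\Hom(G[1],\CC_p)=0$. The other assertions follow from the formula for Chern characters and the irreducibility of $L$.

(b) For $c=0$ this is (a) with $A$ and $B$ exchanged. Let $c>0$. We use twice the following fact: if a map of vector bundles on a smooth surface is injective on all but finitely many fibres, then its cokernel is torsion-free.

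The sheaf $\mathcal{E}xt^1(F,\cO_A)$ is good and has Euler characteristic $c$. By Lemma \ref{lem:good}(d) and duality, $H^0(F\otimes\alpha)=0$ for all but finitely many $\alpha\in\Pic^0(A)$. Hence $G$ is a torsion-free sheaf. If it is not good, it has a non-zero torsion-free quotient of non-positive degree with respect to some polarisation. Passing to a stable quotient and its double dual, we get a non-zero map from $G$ to a slope stable vector bundle $Q$ of non-positive degree. Now $H^0(Q_x)\neq0$ for at most one $x$. Therefore $\Psi^0Q=0$ and $\Psi^1Q$ is torsion-free, so $\Hom(G,Q)=\Hom(F,\Psi^1Q)=0$, a contradiction.
\end{proof}

The two constructions are inverse to each other, and base change gives
\begin{gather}
h^0(F)=\dim\Tor_1(G,\CC_0),\qquad h^1(F)=\dim G/\fm G,\label{eq:h0}\\
h^0(G_x)=h^1(G_x)\leq\mult_xC_G.\label{eq:mult}
\end{gather}
As a set, $C_G=\{x\in A: h^0(G_x)>0\}$. Replacing $G$ by $G_x$ translates the curve.

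Suppose that $h^0(G_x)=1$. Let $s$ span $H^0(G_x)$ and let $\eta$ span $\Ext^1(G_x,\cO_B)$. The differential of the determinant at $x$ is the cup product with $s$ from $H^1(\cO_B)$ to $H^1(G_x)$. By Serre duality,
\begin{equation}\label{eq:petri}
C_G\text{ is smooth at }x\iff \eta\circ s\neq0\text{ in }H^1(\cO_B).
\end{equation}

\subsection{Symmetric curves and sheaves}

Sections of a symmetric line bundle are called even or odd according to their parity at the origin. The next lemma is standard, see \cite[Sections 4.6 and 4.7]{BL} or \cite[Section 2]{BGS}.

\begin{lem}\label{lem:parity}
Consider the sixteen symmetric line bundles in a class of type $(1,d)$, and let $w$ be the difference between the dimensions of the spaces of even and of odd sections. If $d$ is odd, then $w=1$ for ten of them and $w=-1$ for six. If $d$ is even, then $w=2$ for three, $w=-2$ for one, and $w=0$ for the rest.

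The divisor of an even (odd) section has odd multiplicity at exactly $8-2w$ (respectively $8+2w$) of the $2$-torsion points. These points depend only on the bundle and the parity. In particular, their number is between $4$ and $12$.\qed
\end{lem}

\begin{lem}\label{lem:kummer}
Let $\Gamma$ be an integral symmetric curve on an abelian surface, with multiplicities $n_p$ at the $2$-torsion points. Then $\sum n_p^2\leq\Gamma^2+4$. If equality holds, then $\Gamma$ is smooth away from the $2$-torsion points, and its strict transform under their blow-up is a double covering of $\PP^1$.
\end{lem}
\begin{proof}
The strict transform is the preimage of an integral curve $R$ on the Kummer K3 surface, and $2R^2=\Gamma^2-\sum n_p^2$. By adjunction $R^2\geq-2$, with equality only if $R\simeq\PP^1$. The double covering is \'etale away from the exceptional curves.
\end{proof}

A \emph{linearised} sheaf is a sheaf on $B$ with an involution lifting $(-1)$. Its cohomology splits into eigenspaces, and we write $h^i_\pm$ and $\chi_\pm$ accordingly. For $p\in B[2]$ let $\tau_p(G)$ be the alternating sum of the traces of the involution on $\Tor_i(G,\CC_p)$. The holomorphic Lefschetz formula, applied to a locally free resolution, reads
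\begin{equation}\label{eq:lef}
\chi_+(G)-\chi_-(G)=\frac14\sum_{p\in B[2]}\tau_p(G).
\end{equation}
In the same way, the alternating sum of the traces on $\Ext^i(G,G')$ equals $\frac14\sum_p\tau_p(G)\tau_p(G')$. The ideal $\fm_p^m$ has $m+1$ generators of degree $m$ and $m$ relations of degree $m+1$. Hence
\begin{equation}\label{eq:tau}
\tau_p(\fm_p^m)=(-1)^m(2m+1).
\end{equation}

\section{Hyperelliptic curves from semi-homogeneous bundles}

In this section $d=N^2J$ for positive integers $N$ and $J$. We use the following results of Mukai \cite[Sections 5--7]{Mu1}. A simple vector bundle $E$ on $B$ is semi-homogeneous if and only if $\dim\Ext^1(E,E)=2$. There is a simple semi-homogeneous bundle $E$ with $c_1(E)/\rk E=H/N$, and it is unique up to a twist by $\Pic^0(B)$. Its rank $r$ satisfies $r^2=N^4/|B[N]\cap K(H)|$. It is semistable for every polarisation, and the group $\Sigma=\{x\in A:E_x\simeq E\}$ has order $r^2$.

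In our case $r=N$ and $\ch(E)=(N,H,NJ)$. By semistability $E$ is good. The twists of $E$ are parametrised by $A'=A/\Sigma$. Since $(-1)^*$ acts on them as a reflection of $A'$, we can choose $E$ symmetric. Let $q\colon A\ra A'$ be the quotient map.

\begin{prop}\label{prop:hyp}
Let $m_p\geq0$, for $p\in B[2]$, be integers with $\sum_p m_p(m_p+1)/2=J$, and let $G=E\otimes\prod_p\fm_p^{m_p}$. Then $\Sigma=K(L)\cap A[N]\simeq\ZZ_N^2$ and $C_G=q^{-1}(C')$, where $C'$ is a symmetric curve of type $(1,J)$ on $A'$. The curve $C'$ is smooth away from $A'[2]$, its normalisation is hyperelliptic, and
$$\sum_{x\in A'[2]}(\mult_xC')^2=2J+4.$$
\end{prop}
\begin{proof}
The sheaf $G$ is good, is not locally free and has $\chi(G)=0$, so $C_G$ is defined. This curve is symmetric and invariant under $\Sigma$. Hence $\Sigma\subset K(L)$, and taking determinants shows that $\Sigma\subset A[N]$. Comparing orders, we get $\Sigma=K(L)\cap A[N]$. The curve $C'=C_G/\Sigma$ is integral with $C'^2=2J$. Its class is primitive because $L$ is.

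The bundles $E_x$ with $x\in A'[2]$ are symmetric and simple, so we can linearise each of them. Consider the $16\times16$ matrix $U$ with entries $u_{xp}=\tau_p(E_x)$. For $x\neq y$, Lemma \ref{lem:good}(b), Serre duality and Riemann--Roch show that all the groups $\Ext^i(E_x,E_y)$ vanish. On the other hand $\Ext^i(E_x,E_x)=H^i(\cO_B)$, and here the alternating sum of the traces is 4. The Lefschetz formula gives $UU^t=16I$, and therefore also $U^tU=16I$.

Put $\lambda_p=(-1)^{m_p}(2m_p+1)$. By \eqref{eq:lef} and \eqref{eq:tau}, the integer $\mu_x=\chi_+(G_x)=-\chi_-(G_x)$ equals $\frac18\sum_pu_{xp}\lambda_p$. Thus
\begin{equation}\label{eq:mu}
\sum_x\mu_x^2=\frac14\sum_p\lambda_p^2=2J+4,\qquad \sum_xu_{x0}\,\mu_x=2\lambda_0.
\end{equation}
By \eqref{eq:mult} we have $\mult_xC'\geq h^0(G_x)\geq|\mu_x|$. Lemma \ref{lem:kummer} now forces
\begin{equation}\label{eq:exact}
\mult_xC'=|\mu_x|\quad\text{for all }x\in A'[2],
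\end{equation}
and gives the remaining assertions.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $J=m(m+1)/2$ and $G=\fm^mE$. Then $C_G$ is smooth if and only if either $m=1$, or $m=2$ and $N$ is odd.
\end{cor}
\begin{proof}
By Proposition \ref{prop:hyp} and \eqref{eq:exact}, the curve is smooth if and only if $|\mu_x|\leq1$ for all $x\in A'[2]$. In that case $C'$ has multiplicity one at $2J+4$ points of $A'[2]$. Lemma \ref{lem:parity} gives $J\leq4$, so $m\leq2$.

If $m=1$, then $C'$ is an integral curve in a principal polarisation, hence smooth.

Let $m=2$. By \eqref{eq:mu},
$$\sum_x\mu_x^2=10=\sum_xu_{x0}\,\mu_x.$$
Moreover $\sum_xu_{x0}^2=16$ and $u_{x0}\equiv N\pmod 2$. If $N$ is odd, then all $u_{x0}=\pm1$. Hence $\sum|\mu_x|\geq\sum\mu_x^2$, and all $|\mu_x|\leq1$. If $N$ is even, then $\sum|u_{x0}|\leq8$, so some $|\mu_x|\geq2$.
\end{proof}

\section{Line bundles of degree $g-1$}

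In this degree the sheaf $G$ of Proposition \ref{prop:FM} is supported on a curve, and sections of $F$ force that curve to be singular at the origin. We first find the possible multiplicities. The argument is the one used for Seshadri constants in \cite{Ba}.

\begin{lem}\label{lem:mult}
Let $a\geq1$. There is a curve $\Gamma\subset B$ of class $H$ with $\mult_0\Gamma\geq a$ if and only if $a^2\leq2d+1$.
\end{lem}
\begin{proof}
Let $n=\mult_0\Gamma$. If $\Gamma\neq-\Gamma$, then $n^2\leq\Gamma\cdot(-\Gamma)=2d$. If $\Gamma$ is symmetric, it passes through at least three non-zero $2$-torsion points by Lemma \ref{lem:parity}. Lemma \ref{lem:kummer} then gives $n^2+3\leq2d+4$.

Conversely, by Lemma \ref{lem:parity} some symmetric bundle of class $H$ has $\lfloor d/2\rfloor+1$ independent sections of the same parity as $a$. Vanishing to order $a$ at the origin imposes at most $(a-1)+(a-3)+\dots=\lfloor a^2/4\rfloor$ conditions on them. This number is at most $\lfloor d/2\rfloor$ when $a^2\leq2d+1$.
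\end{proof}

\begin{thm}\label{thm:g-1}
Let $r\geq0$. The linear system $|L|$ contains a smooth curve with a $g^r_{g-1}$ if and only if $(r+1)^2\leq2g-1$.
\end{thm}
\begin{proof}
Let $F$ have degree $g-1$. Apply Proposition \ref{prop:FM}(a) and \eqref{eq:mult} with $A$ and $B$ exchanged. They show that $G=\Phi F[1]$ is supported on a curve $\Gamma$ of class $H$ with $\mult_0\Gamma\geq h^0(F)$. By Lemma \ref{lem:mult}, $h^0(F)^2\leq2g-1$.

Conversely, take $\Gamma$ with $\mult_0\Gamma\geq r+1$. Let $\nu\colon X\ra\Gamma$ be its normalisation, of genus $h\geq2$. For $M\in\Pic^{h-1}(X)$ the sheaf $G=\nu_*M$ is good, $\chi(G)=0$ and $\dim G/\fm G=\mult_0\Gamma$. By \eqref{eq:h0}, the corresponding sheaf $F$ has $h^0(F)=h^1(F)\geq r+1$.

The theta divisor $\Theta\subset\Pic^{h-1}(X)$ is defined by the determinant of cohomology. Hence $C_G$ is the fibre over $M$ of the pullback of $\Theta$ under the smooth map
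$$\Pic^{h-1}(X)\times A\ra\Pic^{h-1}(X),\qquad(M,x)\mapsto M\otimes\nu^*P_x^{-1}.$$
The singular locus of $\Theta$ has dimension at most $h-3$ by Martens' theorem \cite[Chapter IV]{ACGH}. Its preimage therefore does not dominate the first factor. By generic smoothness, $C_G$ is smooth for general $M$. A translate of it lies in $|L|$.
\end{proof}

A line bundle of degree $g-1$ with $a$ sections is thus extremal exactly when $a^2\in\{2d,2d+1\}$, that is, when $d=\lfloor a^2/2\rfloor$. We can describe all such bundles.

\begin{prop}\label{prop:theta}
Let $a\geq2$ and $d=\lfloor a^2/2\rfloor$.
\begin{itemize}
\item[(a)] The number of curves $\Gamma$ of class $H$ with $\mult_0\Gamma=a$ is one if $a$ is odd and three if $a$ is even. The blow-up $\nu\colon Y\ra\Gamma$ of such a curve at the origin is a double covering of $\PP^1$ of arithmetic genus $\lfloor a/2\rfloor+1$.
\item[(b)] A smooth curve $C$ of class $L$ has a line bundle with $h^0=h^1=a$ if and only if
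$$C=\{x\in A: h^0(Y,M\otimes\nu^*P_x^{-1})>0\}$$
for one of these curves $Y$ and a torsion-free sheaf $M$ of rank one on $Y$ with $\chi(M)=0$.
\end{itemize}
\end{prop}
\begin{proof}
(a) By Lemma \ref{lem:mult}, the multiplicity $a$ occurs and no higher one does. If $a$ is odd, then $a^2>2d$, so $\Gamma$ is unique and hence symmetric.

Let $a$ be even, so that $a^2=2d$ and $d$ is even. The construction in Lemma \ref{lem:mult} gives a symmetric curve $\Gamma_i=(s_i=0)$ in each of the three bundles $H_i$ with $w=2$. Let $B'$ be the blow-up of $B$ at the origin, and denote strict transforms by primes. Two distinct curves of class $H$ with multiplicity $a$ at the origin have disjoint strict transforms. Since $H_1^2\simeq H_2^2$, we get a $(-1)$-invariant morphism $f=(s_1^2:s_2^2)\colon B'\ra\PP^1$ with fibres $2\Gamma_1'$ and $2\Gamma_2'$.

Suppose that some $\Gamma$ is not symmetric. Then $\Gamma'$ and $(-\Gamma)'$ are disjoint and lie in one fibre of $f$. Comparing classes shows that they form the whole fibre. So in the Stein factorisation $B'\ra T\ra\PP^1$ the second map has degree at least 2. Looking at the fibres $2\Gamma_1'$ and $2\Gamma_2'$, we see that this degree is 2 and that $\Gamma_1'$ and $\Gamma_2'$ are fibres of $B'\ra T$. The curve $T$ is rational, because otherwise $B'\ra T$ would factor through $B$ and contract the ample curve $\Gamma_1$. Hence $H_1\simeq H_2$, which is false.

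So $\Gamma$ is symmetric for both parities of $a$. By Lemma \ref{lem:parity}, it passes through at least three non-zero $2$-torsion points if $a$ is odd, and at least four if $a$ is even. Hence equality holds in Lemma \ref{lem:kummer}: there are exactly that many such points, and $\Gamma$ is smooth at them. Thus $Y$ is a double covering of $\PP^1$. Its arithmetic genus is $d+1-a(a-1)/2=\lfloor a/2\rfloor+1$.

Finally, for even $a$ the four points show that $\Gamma\in|H_i|$ for some $i$. If $\Gamma\neq\Gamma_i$, then $\Gamma\cdot\Gamma_i\geq a^2+4>2d$, which is impossible.

(b) By Proposition \ref{prop:FM} and \eqref{eq:h0}, the curves in question are the smooth curves $C_G$, where $G$ is torsion-free of rank one on a curve $\Gamma$ as in (a), with $\chi(G)=0$ and $\dim G/\fm G=a$. Let $y$ be a general element of the maximal ideal of $\cO_{\Gamma,0}$. Locally at the origin, $G/yG$ has length $\mult_0\Gamma=a$. The last condition is therefore equivalent to $\fm G=yG$. This says that $G$ is a module over $\cO_{\Gamma,0}[\fm/y]$, that is, $G=\nu_*M$ for a sheaf $M$ on $Y$.
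\end{proof}

\section{Extremal curves and \'etale coverings}

In degrees below $g-1$ the sheaf $G$ is torsion-free, and sections of $F$ measure how far it is from being locally free at the origin. The following estimate gives a short proof of the inequality of \cite{BaLi}, together with the description of equality that we need.

\begin{lem}\label{lem:local}
Let $R=\cO_{B,0}$ and let $G\subset R^c$ be a submodule of finite colength $\ell$ with $\dim\Tor_1(G,\CC_0)=a$. Then $\ell\geq a$ and $2c\ell\geq a(a+c)$. The second inequality is an equality if and only if $a=mc$ and $G=\fm^mR^c$ for some integer $m$.
\end{lem}
\begin{proof}
Let $T=R^c/G$. Its socle is $\Tor_2(T,\CC_0)=\Tor_1(G,\CC_0)$, so it has dimension $a$. Take any $y\in\fm\setminus\fm^2$. Each $y^iT/y^{i+1}T$ is generated by $c$ elements over the discrete valuation ring $R/(y)$, so its socle has dimension at most $c$. Hence the socle of $y^jT$ has dimension at least $a-jc$. The kernel and the cokernel of multiplication by $y$ on $y^jT$ have the same length, and the kernel contains the socle. Therefore $\length(y^jT/y^{j+1}T)\geq a-jc$.

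Write $a=mc+\delta$ with $0\leq\delta<c$. Summing over $0\leq j\leq m$ gives $\ell\geq a$ and
$$2c\ell\geq c(m+1)(mc+2\delta)=a(a+c)+\delta(c-\delta).$$
If $2c\ell=a(a+c)$, then $\delta=0$ and $y^mT=0$ for every $y$. The elements $y^m$ generate $\fm^m$, so $\fm^mR^c\subset G$. Both modules have colength $cm(m+1)/2$, so they are equal. The converse is clear.
\end{proof}

\begin{prop}\label{prop:extremal}
Let $F$ be a torsion-free sheaf of rank one on a curve of class $L$, with $\chi(F)=-N<0$. Then $h^0(F)h^1(F)\leq2d$. Equality holds if and only if, for some $m\geq1$, we have $d=N^2m(m+1)/2$ and $\Phi F[1]=\fm^mE_x$, where $E$ is the bundle of Section 3 and $x\in A$. In that case $h^0(F)=mN$ and $h^1(F)=(m+1)N$.
\end{prop}
\begin{proof}
The sheaf $G=\Phi F[1]$ is good of rank $N$, and so is $G^{**}$. Let $\ell$ be the length of $G^{**}/G$ at the origin. By \eqref{eq:h0}, Lemma \ref{lem:local} and Lemma \ref{lem:good}(b),
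\begin{equation}\label{eq:chain}
h^0(F)h^1(F)\leq2N\ell\leq2N\length(G^{**}/G)=2N\chi(G^{**})\leq2d.
\end{equation}
The first two inequalities are equalities if and only if $G=\fm^mG^{**}$ for some $m$. The last one is an equality if and only if the simple bundle $G^{**}$ has $\dim\Ext^1(G^{**},G^{**})=2$, that is, if and only if it is semi-homogeneous.
\end{proof}

By Proposition \ref{prop:hyp}, the support of an extremal sheaf with $\chi\neq0$ is thus always an \'etale covering of a curve with hyperelliptic normalisation. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $C\in|L|$ be a smooth curve and let $F$ be an extremal line bundle on $C$ with $a=h^0(F)\leq b=h^1(F)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $g=N^2+1$, $(a,b)=(N,2N)$, and $C$ is an \'etale $\ZZ_N^2$-covering of a genus 2 curve.
\item[(b)] $g=3N^2+1$ with $N$ odd, $(a,b)=(2N,3N)$, and $C$ is an \'etale $\ZZ_N^2$-covering of a smooth hyperelliptic genus 4 curve on a $(1,3)$ polarised surface.
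\item[(c)] $g=\lfloor a^2/2\rfloor+1$, $a=b$, and $C$ is as in Proposition \ref{prop:theta}(b).
\end{itemize}
Each case occurs for every irreducible polarisation of the given genus. In cases (a) and (b) the covering group is $K(L)\cap A[N]$, the curve is unique up to translation, and $|L|$ contains exactly $N^2$, respectively $9N^2$, such curves.
\end{thm}
\begin{proof}
If $a=b$, then $a^2\in\{2d,2d+1\}$ by Theorem \ref{thm:g-1}, and Proposition \ref{prop:theta} gives (c). Theorem \ref{thm:g-1} also shows that this case occurs.

Let $N=b-a>0$. By Proposition \ref{prop:extremal}, $(a,b)=(mN,(m+1)N)$ and $C$ is a translate of $C_G$ for $G=\fm^mE$. Conversely, this curve carries a sheaf with the given cohomology whenever $d=N^2m(m+1)/2$. By Corollary \ref{cor:smooth} it is smooth exactly when $m=1$, or $m=2$ and $N$ is odd. Proposition \ref{prop:hyp} describes it as a covering of a smooth hyperelliptic curve $C'$ of type $(1,1)$, respectively $(1,3)$.

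The translates of $C$ in $|L|$ form one orbit of $K(L)$. No non-zero translation preserves $C'$. This is clear for type $(1,1)$. For type $(1,3)$ such a translation would have order 3 and would act freely on the ten Weierstrass points. So the stabiliser of $C$ is $\Sigma$, and the orbit has $d^2/N^2$ elements.
\end{proof}

\begin{rem}
For $a=2$ the three cases give $g=5$, $4$ and $3$, with $4$ curves in $|L|$ for $g=5$ and $9$ for $g=4$. This agrees with \cite{BO}, \cite{BS} and \cite[Table 1]{BOPY}. The genus 5 curve appears a second time, in case (c) with $a=3$, through the square of its hyperelliptic bundle.
\end{rem}

We now describe the first series without reference to the surface.

\begin{thm}\label{thm:cover}
Let $C$ be a smooth curve of genus $N^2+1$ with a $g^{N-1}_{N^2-N}$. If $C$ lies on an abelian surface and its class is irreducible, then $C$ is the \'etale covering of a genus 2 curve $Y$ defined by a subgroup $\ZZ_N^2\subset JY[N]$ on which the Weil pairing is non-degenerate. Conversely, every such covering has a $g^{N-1}_{N^2-N}$ and embeds in a $(1,N^2)$ polarised abelian surface.
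\end{thm}
\begin{proof}
The line bundle has $h^0\geq N$ and $h^1=h^0+N$. By Proposition \ref{prop:extremal} we have $h^0=N$, so we are in case (a) of Theorem \ref{thm:main}. Thus $C=q^{-1}(Y)$ for a genus 2 curve $Y$ with $JY=A'$.

Write $A=V/\Lambda$ and choose a symplectic basis $e_1,f_1,e_2,f_2$ of $\Lambda$ in which the two pairs have products $1$ and $N^2$. Then $e_1,f_1,e_2/N,f_2/N$ is a symplectic basis of the lattice of $JY$. The covering is defined by the kernel of the dual isogeny of $q$. As a subgroup of $JY$, this kernel is generated by $e_2/N^2$ and $f_2/N^2$, whose Weil pairing is a primitive $N$-th root of unity.

Conversely, since $\Sp_4(\ZZ)\ra\Sp_4(\ZZ_N)$ is surjective, every non-degenerate subgroup has this form for a suitable symplectic basis. So the covering is the preimage of $Y$ in a $(1,N^2)$ polarised surface $(A,L)$, under an isogeny with kernel $K(L)\cap A[N]$. If $JY$ has Picard number one, then $L$ is irreducible and the covering is a translate of the curve in Theorem \ref{thm:main}(a). Hence it has a $g^{N-1}_{N^2-N}$. For arbitrary $Y$, deform $Y$ together with the subgroup and use semicontinuity.
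\end{proof}

\begin{rem}
For $N=3$ the curves in Theorem \ref{thm:main}(a) are smooth plane sextics. Indeed, if the $g^2_6$ were not very ample, there would be a $g^1_4$. Its Euler characteristic is $-5$, so Lemma \ref{lem:local} and \eqref{eq:chain} would give $10\leq5\ell\leq d=9$.
\end{rem}

\section{Line bundles of degree $g-2$}

In this degree $G$ is a twisted ideal sheaf. The main result of the section is the following.

\begin{thm}\label{thm:g-2}
Let $r\geq0$. The linear system $|L|$ contains a smooth curve with a $g^r_{g-2}$ if and only if $(r+2)^2\leq2g+1$.
\end{thm}

To reach the smallest genus we need exact information at the $2$-torsion points. Let $G$ be a linearised good sheaf. The involution acts trivially on the lines $\Hom(G,G)$ and $\Ext^2(G,G)$. The Lefschetz formula and Lemma \ref{lem:good}(b) therefore give
\begin{equation}\label{eq:bog}
\sum_{p\in B[2]}\tau_p(G)^2\leq4\big(2+\dim\Ext^1(G,G)\big)=16+8\big(d-\rk(G)\chi(G)\big).
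\end{equation}
We call $G$ \emph{rigid} if equality holds. By \eqref{eq:tau}, the sheaves $H_x\otimes\prod_{p\in B[2]}\fm_p^{m_p}$ with $x\in A[2]$ are rigid, for all $m_p\geq0$.

\begin{lem}\label{lem:rigid}
If $G$ is rigid, then $h^0_+(G)h^1_+(G)=h^0_-(G)h^1_-(G)=0$. If $j=h^1_+(G)>0$, then the extension $0\ra\cO_B^j\ra\widetilde G\ra G\ra0$ given by a basis of the invariant part of $\Ext^1(G,\cO_B)$ is rigid.
\end{lem}
\begin{proof}
Suppose that $j>0$. The sheaf $\widetilde G$ is linearised, and it is good by repeated use of Lemma \ref{lem:good}(c). We have $\tau_p(\widetilde G)=\tau_p(G)+j$. Subtracting the equality \eqref{eq:bog} for $G$ from the inequality for $\widetilde G$, we get
$$2j\sum_p\tau_p(G)+16j^2\leq-8j\chi(G).$$
By \eqref{eq:lef} this says that $j\leq-\chi_+(G)=j-h^0_+(G)$. Hence $h^0_+(G)=0$ and equality holds, so $\widetilde G$ is rigid. For the other eigenspace, change the sign of the linearisation.
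\end{proof}

From now on we put
$$a=r+1,\qquad e=\lfloor(a+1)^2/4\rfloor=a+(a-2)+\cdots,\qquad W=\fm^a\otimes H.$$
Thus $e$ is the number of monomials in two variables whose degree is less than $a$ and has the parity of $a-1$. The inequality of Theorem \ref{thm:g-2} is equivalent to $d\geq2e-1$. For $x\in A[2]$ we linearise $H_x$ so that the invariant sections are those with the parity of $a-1$. Then
\begin{equation}\label{eq:chiW}
\chi_+(W_x)=h^0_+(H_x)-e.
\end{equation}

\begin{prop}\label{prop:border}
Let $d=2e-1$ and $a\geq3$, so that $k=\chi(W)=\lceil a/2\rceil-1$ is positive. For a subscheme $Z\subset B\setminus\{0\}$ of length $k$, let $C_Z$ be the curve associated with the sheaf $I_ZW$. Then $C_Z$ is smooth for general $Z$.
\end{prop}
\begin{proof}
The subschemes $Z$ form an irreducible family, and the condition $\mult_xC_Z\geq2$ is closed in $(x,Z)$.

\emph{Step 1: points outside $A[2]$.} By Gauss' theorem, every non-negative integer is a sum of three triangular numbers. Hence there are subschemes $Z$ with ideal $\prod\fm_p^{m_p}$, where $p$ runs over $B[2]\setminus\{0\}$. We may moreover require $m_p=1$ at one prescribed point. For these $Z$, Proposition \ref{prop:hyp} with $N=1$ shows that $C_Z$ is smooth away from $A[2]$.

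\emph{Step 2: points of $A[2]$.} Let $x\in A[2]$. Since $d$ is odd, Lemma \ref{lem:parity} and \eqref{eq:chiW} show that $(\chi_+(W_x),\chi_-(W_x))$ is $(0,k)$ or $(-1,k+1)$. By Lemma \ref{lem:rigid}, $h^1(W_x)=0$ in the first case. In the second case $h^0(W_x)=k+1$ and $h^1(W_x)=1$, and we call $x$ \emph{special}. We claim:
\begin{itemize}
\item[$(*)$] if $x$ is special and $p\neq0$ satisfies $h^0(\fm_pW_x)=k$, then $C_Z$ is smooth at $x$ for $Z=\{p,p_2,\dots,p_k\}$ with general $p_2,\dots,p_k$.
\end{itemize}
Let $\eta$ be the class of the non-split extension $0\ra\cO_B\ra V\ra W_x\ra0$. The sheaf $V$ is rigid. Since $\chi_-(\cO_B)=-2$, we have $\chi_-(V)=k-1\geq0$, so $h^1_-(V)=0$. Therefore the connecting map $H^0(W_x)\ra H^1(\cO_B)$, $s\mapsto\eta\circ s$, is surjective, and its kernel has dimension $k-1$. The $k-1$ general points $p_i$ cut out a line in $H^0(\fm_pW_x)$, and no non-zero element of the kernel vanishes at all of them. So $H^0(I_ZW_x)$ is spanned by one section $s$, and $\eta\circ s\neq0$. Now $(*)$ follows from \eqref{eq:petri}.

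The set $\Delta=\{x\in A:h^1(W_x)>0\}$ is finite by Lemma \ref{lem:good}(d). Steps 1 and 2 show that the general $C_Z$ is smooth at the points of $\Delta$.

\emph{Step 3: moving singular points.} Suppose that the general $C_Z$ has a singular point outside $\Delta$. Over $A\setminus\Delta$ the spaces $H^0(W_x)$ form a vector bundle of rank $k$. In a local frame $s_1,\dots,s_k$, the curve $C_Z$ for $Z=\{p_1,\dots,p_k\}$ has equation $\det(s_i(p_j))=0$. This equation defines a divisor in the space of tuples $(x,p_1,\dots,p_k)$, where $x\notin\Delta$ and the $p_j$ are distinct and non-zero. By generic smoothness, its singular locus has a component $S$ that dominates $B^k$. Let $S_x$ be a component of the fibre of $S\ra A$ through a general point of $S$. Then $\dim S_x\geq2k-2$.

All curves of class $H$ are integral, so every pencil in $H^0(W_x)$ has finitely many base points. Hence, for fixed $x$, the matrix $(s_i(p_j))$ has corank at least two only on a set of dimension at most $2(k-2)$. At a general point of $S_x$ there is therefore, up to scalars, one section $s$ vanishing at all the $p_j$ and one linear relation between the evaluations at the $p_j$. Let $\eta_j$ be the coefficients of this relation. The derivative of the determinant with respect to $p_j$ is a non-zero multiple of $\eta_j\,ds(p_j)$. So $p_j$ is a singular point of the curve $(s=0)$ whenever $\eta_j\neq0$.

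If $i$ of the $\eta_j$ are non-zero, then the fibres of the rational map $S_x\dashrightarrow\PP H^0(W_x)$ given by $s$ have dimension at most $k-i$. Thus $2k-2\leq(k-1)+(k-i)$. It follows that $i=1$, say $\eta_1\neq0$, and that the map is dominant. Now $p_1$ is a base point of $H^0(W_x)$ and a singular point of $(s=0)$, so it is constant on $S_x$. Consequently all sections of $W_x$ are singular at $p_1$, and $S_x$ is dense in $\{p_1\}\times B^{k-1}$.

We have shown that for general $p\in B$ there is $x\in A$ such that
\begin{itemize}
\item[(i)] $h^0(\fm_p^2W_x)\geq k$, and
\item[(ii)] $C_Z$ is singular at $x$ whenever $p$ is a reduced point of $Z$.
\end{itemize}
These conditions are closed and $A$ is compact, so such an $x$ exists for every $p\neq0$.

Take $p\in B[2]\setminus\{0\}$. By (ii) and Step 1, $x\in A[2]$, so $\fm_pW_x$ and $\fm_p^2W_x$ are rigid. Both have $\chi_+\leq0$. Passing from $W_x$ to $\fm_p^2W_x$ lowers $\chi_-$ by 1 if the involution acts by $-1$ on the fibre of $H_x$ at $p$, and by 2 otherwise. By Lemma \ref{lem:rigid}, condition (i) forces the first alternative and forces $x$ to be special. Then $\chi_-(\fm_pW_x)=k$, so $h^0(\fm_pW_x)=k$. Now $(*)$ contradicts (ii).
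\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g-2}]
Let $F$ be a line bundle of degree $g-2$ with $h^0(F)\geq a$ on a smooth curve of class $L$. After a translation of the curve, $G=\Phi F[1]$ equals $I\otimes H$ for an ideal $I$ of finite colength. By \eqref{eq:h0}, $I$ needs at least $a+1$ generators at the origin, so $I\subset\fm^a$ by the Hilbert--Burch theorem. By Lemma \ref{lem:parity} there is $x\in A[2]$ with $h^0_+(H_x)=\lceil d/2\rceil-1$. Using \eqref{eq:mult} and \eqref{eq:chiW}, we get
$$1\geq h^1(G_x)\geq h^1(W_x)\geq e-\lceil d/2\rceil+1.$$
Hence $d\geq2e-1$.

Conversely, if $d\geq2e$, then $(a+1)^2\leq2d+1$. Theorem \ref{thm:g-1} gives a smooth curve with a $g^{r+1}_{g-1}$, and we subtract a point. Let $d=2e-1$. For $a=1,2$ we use cases (a) and (b) of Theorem \ref{thm:main} with $N=1$. For $a\geq3$ we use a translate of the smooth curve $C_Z$ of Proposition \ref{prop:border}. By \eqref{eq:h0}, it carries a line bundle with $h^0=a$ and $h^1=a+1$.
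\end{proof}

\begin{rem}
The sheaves $I_ZW$ exist as soon as $g-1\geq(r+1)(r+2)/2$, which is the criterion of \cite{BaLi} in degree $g-2$. So for each $r$ there are exactly $\lfloor r/2\rfloor$ genera in which $|L|$ contains curves with a torsion-free sheaf of degree $g-2$ and $r+1$ sections, but all of these curves are singular.
\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \textit{Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[Ba]{Ba} T. Bauer, \textit{Seshadri constants and periods of polarized abelian varieties}, with an appendix by T. Bauer and T. Szemberg, Math. Ann. 312 (1998), 607--623.

\bibitem[BaLi]{BaLi} A. Bayer, C. Li, \textit{Brill--Noether theory for curves on generic abelian surfaces}, Pure Appl. Math. Q. 13 (2017), 49--76.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \textit{Complex abelian varieties}, second edition, Grundlehren Math. Wiss. 302, Springer, 2004.

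\bibitem[BGS]{BGS} P. Bor\'owka, P. Grossi, A. Shatsila, \textit{Hyperelliptic curves on $(1,d)$ abelian surfaces for $d\leq15$}, arXiv:2610.40989.

\bibitem[BO]{BO} P. Bor\'owka, A. Ortega, \textit{Hyperelliptic curves on $(1,4)$ polarised abelian surfaces}, arXiv:1708.01270.

\bibitem[BS]{BS} P. Bor\'owka, G. K. Sankaran, \textit{Hyperelliptic genus 4 curves on abelian surfaces}, arXiv:1606.09301.

\bibitem[BOPY]{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin, \textit{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

\bibitem[HMM]{HMM} K. Honigs, G. McDonald, P. M. McDonald, \textit{An approach to curves in abelian surfaces using Fourier--Mukai and quadratic forms}, arXiv:2608.23779.

\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \textit{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019), 161--200.

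\bibitem[La]{La} R. Lazarsfeld, \textit{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[Mu1]{Mu1} S. Mukai, \textit{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Mu2]{Mu2} S. Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Y]{Y} K. Yoshioka, \textit{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

\end{thebibliography}

\end{document}
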